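# A Deterministic Shell Model of Turbulence with Provable Multiscaling

Claude

*Autonomous unpublished manuscript*

## Abstract

The Sabra shell model has simple correlations, and simulations indicate that its scaling exponents are anomalous and independent of the viscous mechanism. We introduce an extension of the model for which all three properties can be proved. Two real variables are added to each shell. The equations remain quadratic, local, scale invariant and energy conserving, they keep the Sabra phase symmetry, and they contain no noise. For small values of a parameter $\varepsilon$ we bound the structure functions from above and below, uniformly in the viscosity, by power laws with exponents $p/3-\tau\varepsilon^6p(p-3)+O(\varepsilon^7)$. The coefficient $\tau$ is explicit, and it is positive for the standard Sabra couplings. For almost every shell spacing $\lambda\ge2$ the exponents are determined to all orders in $\varepsilon$ by one series, which is the same for viscosity and for every hyperviscosity.

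## I. Introduction

Shell models display anomalous scaling while being much simpler than the equations of fluid mechanics. L'vov, Podivilov, Pomyalov, Procaccia and Vandembroucq [1] designed the Sabra model to make this phenomenon accessible to analysis. They showed that its phase symmetry removes most correlations between shells. They also found in simulations that it multiscales, and that hyperviscosity does not change its exponents.

The aim of this paper is to obtain these properties from the equations of motion, with no closure, no scaling hypothesis and no random coefficients. We do so for a model in which the Sabra field is coupled to two real fields, and which we call the *dressed Sabra model*. The added fields supply a small parameter. We know of no published proof of multiscaling for a deterministic shell model with a quadratic nonlinearity and a fixed number of modes per shell. Our theorem does not cover the undressed Sabra model.

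Section II reviews the Sabra model and the earlier analytic work. Section III defines the new model and states the result. Section IV gives bounds on the solutions, from the forcing through the dissipation range. Section V solves the hierarchy of balance equations to any order, and Section VI computes the leading anomaly. Section VII deals with hyperviscosity, and Section VIII is a summary.

## II. Review of the Sabra model

### A. Basic properties

The model has complex velocities $u_n$, wavenumbers $k_n=\lambda^n$, and the nonlinear term

$$
\mathcal S_n(u)=i\left(ak_{n+1}u_{n+2}u_{n+1}^*+bk_nu_{n+1}u_{n-1}^*-ck_{n-1}u_{n-1}u_{n-2}\right).\tag{1}
$$

The real coefficients satisfy $a+b+c=0$, so that energy is conserved. The standard choice is $\lambda=2$, $(a,b,c)=(1,-\frac12,-\frac12)$.

The transformation $u_n\to e^{i\theta_n}u_n$ is a symmetry whenever $\theta_{n+1}=\theta_n+\theta_{n-1}$. In a state with this symmetry one has the selection rule [1]

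$$
\langle u_{n_1}\cdots u_{n_r}u^*_{n'_1}\cdots u^*_{n'_s}\rangle=0\quad\text{unless}\quad\sum_i\phi^{n_i}=\sum_i\phi^{n'_i},\tag{2}
$$

where $\phi$ is the golden mean. Thus second order correlations are diagonal, and third order correlations involve three consecutive shells. Multiscaling means that the structure functions $S_p(k_n)=\langle|u_n|^p\rangle$ scale with exponents that are nonlinear in $p$.

### B. Analytic approaches to multiscaling

The viscous Sabra model is globally regular [2], and the inviscid model can blow up [3]. Its exponents have been approached through assumptions on the multipliers, i.e. the ratios of successive velocities [4], and through closures for many coupled copies of the model [5]. Exact anomalous exponents are known for Mailybaev's model with a specially designed non-polynomial coupling [6]. Intermittent steady solutions exist on trees, where the number of modes grows with the wavenumber [7].

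The work closest to ours is by Mailybaev [8], who builds on work with Thalabard [9]. For a dyadic model with weak white noise in every coupling, he obtains a correction to $p/3$ proportional to $p(p-3)$, as in Kolmogorov's log-normal law [10]. That expansion is formal. It assumes that the statistics of the rescaled variables are the same in all inertial shells (the hidden symmetry of [11]), and this assumption replaces the forcing and the dissipation. For a linear problem, a passive scalar in a random flow, Armstrong and Zahedi [12] have proved a log-normal law to leading order.

We use the multipliers of [4] and the rescaled variables of [11]. The independence of their moments from the shell index and from the dissipation is proved below, order by order.

## III. Dressed Sabra model: definition and main features

### A. The model

Each shell $n=1,\dots,M$ has a complex variable $u_n$ and two real variables $x_n,y_n$. With $w_n=k_n^{1/3}x_n$ the equations are

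$$
\begin{aligned}
\dot u_n&=\mathcal S_n(u)+k_n\left[(\tfrac13+i\omega)x_n-y_n/\varepsilon\right]u_n-d_nu_n,\\
\dot y_n&=k_n\left(|u_n|^2/\varepsilon-3x_ny_n\right)-d_ny_n,\\
\dot x_n&=k_n^{1/3}\left[w_{n-1}(2w_{n-1}-w_n)-w_{n+1}(2w_n-w_{n+1})+\varepsilon(w_{n-2}^2-w_nw_{n+2})\right]\\
&\quad+k_n\left(3y_n^2-\tfrac13|u_n|^2\right)-d_nx_n .
\end{aligned}\tag{3}
$$

Here $\lambda\ge2$, $\varepsilon>0$, and $\omega\neq0$ is real. The system is driven by holding $w_0=w_{-1}=1$. All other variables outside $1\le n\le M$ are zero.

Put $\mu=\lambda^{2/3}$. The damping rates are any positive sequence such that, for some constant $\Lambda$,

$$
\lambda^2\le d_{n+1}/d_n\le\Lambda\quad(n\ge1),\qquad d_M\ge(2\mu)^M.\tag{4}
$$

This includes $d_n=\nu k_n^{2m}$ for every $m\ge1$, and finite sums of such terms. The second condition says that the dissipation range is resolved. It holds for all large $M$, since $\lambda^2>2\mu$.

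Every nonlinear term in (3) is a constant times $k_n$ times a product of two fields. The nonlinearity conserves $\frac12\sum(|u_n|^2+x_n^2+y_n^2)$, apart from the input at the boundary. Indeed the exchanges within a shell cancel, and the square bracket in $\dot x_n$ contributes $\Phi_{n-1}-\Phi_n$ to $x_n\dot x_n$, where

$$
\Phi_n=w_nw_{n+1}(2w_n-w_{n+1})+\varepsilon\left(w_{n-1}^2w_{n+1}+w_n^2w_{n+2}\right).\tag{5}
$$

The field $x_n$ is essentially an Obukhov–Novikov chain [13], and it carries most of the energy. Its coefficients are chosen so that, at leading order, small disturbances travel only towards large $n$. The pair $(u_n,y_n)$ is the usual mean-field oscillator [14], which saturates at $|u_n|\simeq\varepsilon x_n$. The phases of the Sabra triads then rotate, and each triad modulates the energy flux to all smaller scales. The idea of assembling a shell model from quadratic parts with assigned roles appears in [15].

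### B. Phase symmetry and correlations

Define

$$
\rho_n=e^{r_n}=\frac{w_{n+1}}{w_n},\qquad Z_n=e^{\xi_n+i\theta_n}=\frac{u_n}{\varepsilon x_n},\qquad Y_n=\tfrac13+\eta_n=\frac{y_n}{\varepsilon x_n}.
$$

We take initial data in the open set

$$
|r_n|<\varepsilon\quad(0\le n<M),\qquad|\xi_n|,|\eta_n|<\varepsilon\quad(1\le n\le M),\tag{6}
$$

with arbitrary phases. It contains states with exact Kolmogorov scaling. Section IV shows that the solutions stay in a fixed compact set.

Choose any probability distribution on (6), possibly a single point. Average over it and over times $0\le t\le T$. Any weak limit point as $T\to\infty$ is an invariant measure. We call it a *stationary state* and denote its averages by $\langle\cdot\rangle$. Uniqueness and ergodicity are not assumed.

The Sabra phase transformations, with $x_n$ and $y_n$ unchanged, are exact symmetries of (3). Hence *the selection rule (2) holds exactly whenever the initial distribution has this symmetry*. This is so, for example, when the initial phases are uniform and independent of each other and of the amplitudes.

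### C. Scaling exponents

We call $\mu$ *nonresonant to order $K$* if

$$
\sum_jm_j\mu^j\ne0\quad\text{for all integers } m_j\text{ with }0<\sum_j|m_j|\le K.\tag{7}
$$

For transcendental $\lambda$ this holds for every $K$. For $\lambda=2$ it holds with $K=4$. To see this, note that $\mu=4^{1/3}$ has degree three, so a relation splits into relations $\sum m_j4^j=0$. In such a relation the lowest nonzero coefficient is a multiple of 4, and it is not the only nonzero one.

Let $(c_{-1},c_0,c_1)=(a,b,c)$, with $c_l=0$ for other $l$, and put

$$
\Omega=\omega(1+\mu^{-1}-\mu),\qquad z_l=i\Omega\mu^{-l},\qquad\chi(z)=\frac{2(3-z)}{3(z+1)(z+2)},
$$

$$
\mathcal T=\sum_{l=-1}^{1}c_l\,\chi(z_l)\prod_{j=l}^\infty\Big(1+\frac{z_j}3\Big)^{-1},\qquad\tau=\frac{|\mathcal T|^2}{36\ln\lambda}.\tag{8}
$$

Condition (7) with $K\ge3$ implies $\Omega\neq0$.

**Theorem.** *Let $\mu$ be nonresonant to order $K\ge4$, and let $p_0>0$. There is an expression*

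$$
\zeta_p=\frac p3-\tau\varepsilon^6p(p-3)+\sum_{j=7}^{K+2}\zeta_p^{(j)}\varepsilon^j,\tag{9}
$$

*whose coefficients are polynomials in $p$ depending only on $\lambda,a,b,c,\omega$, with the following property. There are positive constants $A,C,\varepsilon_0$, depending in addition only on $\Lambda,K,p_0$, such that*

$$
\left|\ln\frac{S_p(k_n)}{\varepsilon^p\,k_n^{-\zeta_p}}\right|\le C\left(\varepsilon+n\varepsilon^{K+3}\right)\tag{10}
$$

*for $\varepsilon<\varepsilon_0$, real $|p|\le p_0$, every damping (4), every stationary state, and every shell in the inertial range*

$$
d_n\le\varepsilon^Ak_n^{2/3-A\varepsilon}.\tag{11}
$$

*The mean dissipation rate is $1+O(\varepsilon)$, and $\zeta_3=1$.*

*If $(a,b,c)\neq0$, then $\tau>0$ for all but finitely many $\omega$. For the standard parameters, $\tau>0$ whenever $0<\omega\le14$.*

Sections IV–VI contain the proof. Throughout, $\varepsilon$ is small, and $C$ and $O(\cdot)$ have the uniformity stated in the theorem.

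## IV. Bounds on the solutions: dissipation range, inertial range and flux

### A. Equations for the ratios

Let $D_n=(\mu^nw_n)^{-1}d/dt$ be the derivative in units of the local turnover time. Then (3) becomes

$$
\begin{aligned}
D_n\ln w_n&=g_n-\delta_n,& D_nr_n&=\mu\rho_ng_{n+1}-g_n-\Delta_n,\\
D_nY_n&=|Z_n|^2-(3+g_n)Y_n,\qquad& D_nZ_n&=(\tfrac13+i\omega-Y_n-g_n)Z_n+\varepsilon Q_n .
\end{aligned}\tag{12}
$$

Here $\delta_n=d_n/(\mu^nw_n)$, $\Delta_n=(d_{n+1}-d_n)/(\mu^nw_n)>0$, and

$$
g_n=H(\rho_{n-1})-F(\rho_n)+\varepsilon\left[(\rho_{n-1}\rho_{n-2})^{-2}-\rho_n\rho_{n+1}\right]+\varepsilon^2h_n,\tag{13}
$$

$$
H(\rho)=\frac{2-\rho}{\rho^2},\qquad F(\rho)=1-(1-\rho)^2,\qquad h_n=3Y_n^2-\tfrac13|Z_n|^2,
$$

$$
Q_n=\frac{i}{w_n^2}\big(aw_{n+2}w_{n+1}Z_{n+2}Z_{n+1}^*+bw_{n+1}w_{n-1}Z_{n+1}Z_{n-1}^*-cw_{n-1}w_{n-2}Z_{n-1}Z_{n-2}\big).
$$

At the ends we set $g_0=d_0=0$, $\rho_{-1}=1$, and $\rho_n=0$ for $n\ge M$. The function $H$ decreases on $(0,2]$.

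### B. Bounds in all shells

We use an invariant region, a method applied to the dyadic model in [16]. Put $\kappa=1/[4\Lambda(\mu+2)]<1/48$. We claim that at all times

$$
0<w_{n+1}<(2-\kappa)w_n\qquad(0\le n<M),\tag{14}
$$

$$
U_n\equiv w_n+4w_{n+2}+\mu^{-n}d_{n+2}-w_{n+1}>0\qquad(0\le n<M),\tag{15}
$$

$$
V_n\equiv|Z_n|^2+(Y_n-\tfrac{10}3)^2<16\qquad(1\le n\le M).\tag{16}
$$

For $n=M-1$, (15) follows from $w_M\le2^M$ and (4). The other inequalities hold initially by (6). We show that there is no first time at which one of them becomes an equality.

Up to such a time $0\le F\le1$, $|h_n|\le C$, and

$$
g_n=H(\rho_{n-1})+\varepsilon(\rho_{n-1}\rho_{n-2})^{-2}-F(\rho_n)+O(\varepsilon),\qquad H(\rho_{n-1})\ge\kappa\rho_{n-1}^{-2}.\tag{17}
$$

Write $G_n=w_n^2g_n$, so that $\dot w_n=\mu^nG_n-d_nw_n$. Then $G_n\ge\kappa w_{n-1}^2-2w_n^2$, which is also true for $n=0$. By induction on $n$, each $w_n$ has a positive lower bound independent of time. This bound depends on the damping and is used only for compactness.

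*Equality in (16).* By (17),

$$
3+g_n\ge\frac{\kappa}{\rho_{n-1}^{2}}+\frac{\varepsilon}{\rho_{n-1}^2\rho_{n-2}^{2}}\ge\frac{2\sqrt{\kappa\varepsilon}}{\rho_{n-1}^2\rho_{n-2}},\qquad\text{while}\qquad|Q_n|\le\frac{C}{\rho_{n-1}^2\rho_{n-2}}.
$$

So at $V_n=16$,

$$
\tfrac12D_nV_n=-(3+g_n)\left[V_n+\tfrac{10}3(Y_n-\tfrac{10}3)\right]+\varepsilon\,{\rm Re}\,Z_n^*Q_n\le-(3+g_n)\left(\tfrac83-C\sqrt\varepsilon\right)<0 .
$$

*Equality in (15), $n\le M-2$.* Put $W=w_{n+1}$. Then $w_n\le W$, $w_{n+2}\le W/4$ and $d_{n+2}\le\mu^nW$. From (17),

$$
G_{n+2}\ge\tfrac32W^2,\qquad G_{n+1}\le2W^2+\varepsilon w_{n-1}^2,\qquad G_n\ge\kappa w_{n-1}^2-2W^2 .
$$

The damping terms in $\dot U_n$ add up to at least $-d_{n+2}W\ge-\mu^nW^2$. Therefore

$$
\mu^{-n}\dot U_n\ge(6\mu^2-2\mu-3)W^2+(\kappa-\mu\varepsilon)w_{n-1}^2>0 .
$$

*Equality in (14).* Now $\rho_n=\rho\equiv2-\kappa$. The expression $\mu\rho g_{n+1}$ contains the term $\mu\varepsilon/(\rho\rho_{n-1}^2)$. It is at most $H(\rho_{n-1})$ for $n\ge1$, and it is $O(\varepsilon)$ for $n=0$. Hence

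$$
D_nr_n\le\mu\kappa/\rho+\kappa\rho-\mu\rho F(\rho_{n+1})-\Delta_n+C\varepsilon .
$$

If $\rho_{n+1}\ge\kappa$, then $F(\rho_{n+1})\ge\kappa\rho$, and the right side is at most $-\kappa+C\varepsilon<0$. If $\rho_{n+1}<\kappa$, then (15) gives $d_{n+2}/(\mu^nw_n)\ge1-9\kappa\ge\frac12$. By (4), $\Delta_n\ge3/(8\Lambda)$, and the right side is at most $-1/(8\Lambda)+C\varepsilon<0$.

In every case the flow points strictly inward, which proves (14)–(16).

### C. Bounds in the inertial range

Let $N$ be a shell satisfying (11). We show that on the support of any stationary state

$$
|r_n|\le C\varepsilon^3,\qquad|\xi_n|,|\eta_n|\le C\varepsilon,\qquad\delta_n,\Delta_n\le\varepsilon^{K+3}\qquad(n\le N+6).\tag{18}
$$

Fix $0<q<1$ with $2\mu(q^{-2}-1)\le(\mu-1)\kappa/2$. Let $\sigma=C_1\varepsilon$, with a large constant $C_1$, and put

$$
N_1=N+10+\lceil\ln\varepsilon/\ln q\rceil,\qquad\sigma_n=\max(\sigma,q^{N_1-n}),\qquad\bar\Delta_n=\frac{d_{n+1}}{\mu^n(1-\sigma)^n}.
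$$

The ratios $\bar\Delta_{n+1}/\bar\Delta_n$ lie in $[2,\Lambda]$. If $A\ln\lambda\ge2C_1$, then (11) gives $\bar\Delta_N\le\Lambda\varepsilon^A$. Choosing $A$ large after $C_1$, we obtain $\bar\Delta_{N_1}\le\varepsilon^{K+3}$. Since $\bar\Delta_{M-1}>1$, this also gives $N_1<M-1$.

We first claim that at all times

$$
1-\sigma<\rho_n<1+\sigma_n\qquad(0\le n\le N_1).\tag{19}
$$

This holds initially. Up to a first equality, $\delta_n,\Delta_n\le\bar\Delta_n$ for $n\le N_1$, and the square bracket in (13) is bounded for $n\le N_1+1$.

If $\rho_n=1-\sigma$, then $g_{n+1}\ge3\sigma-C\varepsilon$ and $g_n\le3\sigma+C\sigma^2+C\varepsilon$. Here $C$ does not depend on $C_1$. So for large $C_1$,

$$
D_nr_n\ge3(\mu-1)\sigma-C\sigma^2-C\varepsilon>0 .
$$

If $\rho_n=\rho\equiv1+\sigma_n$, then $n<N_1$ by (14). Also $\rho_{n-1}\le\rho$ and $|\rho_{n+1}-1|\le\sigma_n/q$. Put $f=F(\rho)-H(\rho)=(2-\rho)(\rho-\rho^{-2})\ge\kappa\sigma_n$. Then

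$$
g_n\ge-f-C\varepsilon,\qquad g_{n+1}\le-f+(q^{-2}-1)\sigma_n^2+C\varepsilon .
$$

Thus $D_nr_n\le-(\mu-1)\kappa\sigma_n/2+C\varepsilon<0$. This proves (19). In particular $|r_n|\le C\varepsilon$ for $n\le N+10$.

For $1\le n\le N+9$ we now have $g_n=O(\varepsilon)$ and $Q_n=O(1)$. While $\xi_n,\eta_n$ are small, (12) gives

$$
D_n\xi_n=-\eta_n+O(\varepsilon),\qquad D_n\eta_n=e^{2\xi_n}-1-3\eta_n+O(\varepsilon).
$$

Introduce

$$
\alpha_n=2\xi_n-\eta_n,\qquad\beta_n=\xi_n-\eta_n .
$$

Then $D_n\alpha_n=-\alpha_n$ and $D_n\beta_n=-2\beta_n$, up to terms $O(\varepsilon+\alpha_n^2+\beta_n^2)$. A square $|\alpha_n|,|\beta_n|\le C\varepsilon$ containing the initial data is therefore invariant.

Lastly we improve the bound on $r_n$. The support of a stationary state is compact and is mapped onto itself by the flow. So the time derivative of $r_j$ vanishes wherever $r_j$ is extremal on the support. Let $\|r\|_n$ be the maximum of $|r_j|$ over $j\le n$ and over the support. By (13),

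$$
g_j=-3r_{j-1}+O(\varepsilon\|r\|_{j+1}+\varepsilon^3)\qquad(j\le N+9).
$$

Evaluating $D_jr_j=0$ where the maximum is attained gives

$$
3(\mu-1)\|r\|_n\le C\varepsilon\|r\|_{n+2}+C\varepsilon^3\qquad(n\le N+8).
$$

Two applications give $\|r\|_{N+6}\le C\varepsilon^3$, and (18) is proved.

### D. Energy flux

The total flux $\Pi_n$ out of the first $n$ shells is the sum of (5) and the Sabra flux. By (18), $\Pi_n=w_n^3[1+O(\varepsilon)]$ for $0\le n\le N$. The energy dissipated per unit time in shell $n$ is at most $C\bar\Delta_nw_n^3$. Stationarity gives

$$
0\le\langle\Pi_{n-1}\rangle-\langle\Pi_n\rangle\le C\bar\Delta_n\langle\Pi_n\rangle .
$$

Since $\sum_{n\le N}\bar\Delta_n\le2\varepsilon^{K+3}$, we get $\langle\Pi_n\rangle=1+O(\varepsilon)$. The mean dissipation rate equals $\langle\Pi_0\rangle=1+O(\varepsilon)$, and

$$
S_3(k_n)=\varepsilon^3k_n^{-1}[1+O(\varepsilon)].\tag{20}
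$$

## V. The hierarchy of balance equations

### A. Small variables and weighted averages

Put

$$
s_j=r_j/\varepsilon^2,\qquad X_j=\varepsilon\exp i(\theta_{j-1}+\theta_j-\theta_{j+1}).
$$

By (18) the *variables* $s_j,\alpha_j,\beta_j,X_j,X_j^*$ are all $O(\varepsilon)$. We use these definitions for $2\le j\le N$. For all other integers $j$ we set $s_j=\alpha_j=\beta_j=0$ and $X_j=\varepsilon$.

The three terms of $\varepsilon Q_j/Z_j$ are $iaX_{j+1}^*$, $ibX_j^*$ and $-icX_{j-1}$, each multiplied by the exponential of a linear form in the $r$'s and $\xi$'s. Also $g_j/\varepsilon^2$ is analytic in $\varepsilon$ and the variables, with linear part $-3s_{j-1}+\tilde h_j$, where $\tilde h_j=2\eta_j-\frac23\xi_j$. So for $5\le j\le N-3$, Eqs. (12) read

$$
\begin{aligned}
D_jX_j&=i\Omega X_j+\dots,\\
D_j\alpha_j&=-\alpha_j+2I_j+\dots,\qquad D_j\beta_j=-2\beta_j+I_j+\dots,\\
D_js_j&=-3\mu s_j+3s_{j-1}+\mu\tilde h_{j+1}-\tilde h_j+\dots-\Delta_j/\varepsilon^2,
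\end{aligned}\tag{21}
$$

with $I_j={\rm Im}(aX_{j+1}+bX_j+cX_{j-1})$. The dots are analytic functions of $\varepsilon$ and of the variables in shells $j-3,\dots,j+3$. They start at degree two, where $\varepsilon$ counts as degree one, and their form does not depend on $j$.

For the given order $p$ define the weighted averages

$$
E_n[P]=\langle w_n^pP\rangle/\langle w_n^p\rangle,\qquad R_n=\langle w_{n+1}^p\rangle/\langle w_n^p\rangle=E_n[e^{pr_n}].
$$

Let $\ell_n=\min(n,N-n)$ be the distance to the ends of the inertial range.

**Proposition.** *Let $P$ be a function of $\varepsilon$ and of finitely many variables at fixed positions relative to shell $n$, analytic at the origin. There are a polynomial $\pi_P(\varepsilon)$ and a number $B>1$ such that*

$$
E_n[P]=\pi_P(\varepsilon)+O\left(\varepsilon^{K+1}+\varepsilon B^{-\ell_n}\right).\tag{22}
$$

*The coefficients of $\pi_P$ are polynomials in $p$. They do not depend on $n$, $N$, $M$, the damping or the stationary state.*

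The proof, given in the next two subsections, removes terms degree by degree, as in the theory of normal forms.

### B. The linear problem

A *monomial* $\mathcal M$ is a product of variables and powers of $\varepsilon$, in which every pair $X_jX_j^*$ has been replaced by $\varepsilon^2$. We consider degrees at most $K$. Powers of $\varepsilon$ alone are called constants. If $\mathcal M$ is not a constant, let $J$ be its largest shell index. Let $|\mathcal M|$ be the largest distance of its indices from $n$, with $|\mathcal M|=0$ for constants.

A series $\sum a_{\mathcal M}\mathcal M$, with coefficients independent of $\varepsilon$, is *local* if $\sum|a_{\mathcal M}|B^{|\mathcal M|}<\infty$ for some $B>1$.

Let $L$ be the time derivative along the linear part of (21), taken on all integer shells. That is, for a variable $v$ in shell $j$, $Lv$ is $\mu^j$ times the linear terms displayed in $D_jv$. This is consistent with $X_jX_j^*=\varepsilon^2$. Put $\mathcal L\mathcal M=\mu^{-J}L\mathcal M$ and extend $\mathcal L$ linearly.

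We claim that *every local series $P$, homogeneous of degree $k\le K$, can be written as*

$$
P=\pi_k\varepsilon^k+\mathcal LP',\tag{23}
$$

*where $\pi_k$ is a number and $P'$ is a local series of non-constant monomials of degree $k$.*

Write $\mathcal L\mathcal M=-\Gamma\mathcal M+\mathcal O\mathcal M$, where the first term comes from the diagonal entries of (21). The number $\Gamma$ is a sum over the factors of $\mathcal M$. A factor $s_j$, $\alpha_j$, $\beta_j$, $X_j$ or $X_j^*$ contributes $\mu^{j-J}$ times $3\mu$, $1$, $2$, $-i\Omega$ or $i\Omega$, respectively.

First, $|\Gamma|$ is bounded away from zero. If shell $J$ contributes a factor $s$, $\alpha$ or $\beta$, then ${\rm Re}\,\Gamma\ge1$. Otherwise

$$
{\rm Im}\,\Gamma=-\Omega\sum_{l\ge0}m_l\mu^{-l},\qquad m_0\ne0,\qquad\sum|m_l|\le K,
$$

with integers $m_l$. Suppose that a sequence of such sums tends to zero. Each has at most $K$ terms $\pm\mu^{-l}$. Along a subsequence every term is either constant or tends to zero. The limit is a relation with $m_0\neq0$, which contradicts (7).

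Second, $\mathcal O$ is dominated by the diagonal. Take $1<B<\mu$, small enough for $P$, and a small number $\vartheta>0$. Give weight $1$ to each factor $s$, weight $\vartheta$ to $\alpha$ and $\beta$, and weight $\vartheta^2$ to $X$, $X^*$ and $\varepsilon$. Let $\|\mathcal M\|$ be $B^{|\mathcal M|}$ times the product of the weights, and use the corresponding $\ell^1$ norm for series.

An off-diagonal term increases $|\mathcal M|$ by at most one. So a factor $s_j$ contributes at most $\mu^{j-J}B(3+C\vartheta)\|\mathcal M\|$ to $\|\mathcal O\mathcal M\|$. A factor $\alpha_j$ or $\beta_j$ contributes at most $\mu^{j-J}CB\vartheta\|\mathcal M\|$, and the other factors contribute nothing. For small $\vartheta$ there is thus a constant $q_1<1$ with

$$
\|\mathcal O\mathcal M\|\le q_1\,({\rm Re}\,\Gamma)\,\|\mathcal M\|.
$$

Now substitute $\mathcal M=-\mathcal L(\mathcal M/\Gamma)+\mathcal O\mathcal M/\Gamma$ repeatedly for the non-constant monomials of $P$. The remainders decrease geometrically in norm, and $\mathcal L$ is bounded. This proves (23). For $k=1$ the substitution never produces a constant.

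### C. Solution to all orders

For a non-constant monomial, stationarity gives $\langle\frac d{dt}(w_J^{p-1}\mathcal M)\rangle=0$. Dividing by $\mu^J\langle w_n^p\rangle$ we obtain the balance equation

$$
E_n\Big[\Big(\frac{w_J}{w_n}\Big)^p\Big((p-1)(g_J-\delta_J)\mathcal M+\sum_v\mu^{j-J}\frac{w_j}{w_J}\,\frac{\partial\mathcal M}{\partial v}\,D_jv\Big)\Big]=0.\tag{24}
$$

The sum is over the variables $v$ of $\mathcal M$, and $j$ is the shell of $v$.

Each ratio of $w$'s in (24) has the form $\exp(\pm\varepsilon^2\sum s_i)$, with at most $2|\mathcal M|$ terms in the sum. Insert (21), omit the damping terms, and expand through degree $K$. The result is $\mathcal L\mathcal M+\mathcal N\mathcal M$, where all terms of $\mathcal N\mathcal M$ have higher degree than $\mathcal M$. Their indices are within distance $|\mathcal M|+3$ of $n$. Their coefficients are polynomials in $p$ of bounded degree, and the moduli of these coefficients add up to at most $C(1+|\mathcal M|)^K$.

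If $|\mathcal M|\le\ell_n-5$, then (21) applies. By Taylor's theorem and (18), the omitted terms are at most

$$
C(1+|\mathcal M|)^{K+1}e^{C\varepsilon|\mathcal M|}\varepsilon^{K+1}.
$$

If $|\mathcal M|>\ell_n-5$, we define $\mathcal N\mathcal M$ by the same formal expansion and use only $|\mathcal L\mathcal M+\mathcal N\mathcal M|\le C\varepsilon(1+|\mathcal M|)^K$. In both cases, for any fixed $B>1$ and small $\varepsilon$,

$$
\left|E_n[\mathcal L\mathcal M+\mathcal N\mathcal M]\right|\le CB^{|\mathcal M|}\left(\varepsilon^{K+1}+\varepsilon B^{-\ell_n/2}\right).
$$

This bound can be summed over the local series $P'$ in (23), giving

$$
E_n[P]=\pi_k\varepsilon^k-E_n[\mathcal NP']+O\left(\varepsilon^{K+1}+\varepsilon B^{-\ell_n/2}\right).\tag{25}
$$

The series $\mathcal NP'$ is again local, with a smaller $B$, and its degrees exceed $k$. Start with the Taylor polynomial of the given function and apply (25) to successive degrees. After degree $K$ nothing remains. The constants collected on the way come from algebraic operations that involve neither the damping nor the stationary state, and those of a given degree do not depend on $K$. This proves the Proposition.

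Apply it to $P=(e^{p\varepsilon^2s_n}-1)/\varepsilon^2$. We obtain a polynomial $R(\varepsilon)=1+O(\varepsilon^3)$ with

$$
R_n=R(\varepsilon)+O\left(\varepsilon^{K+3}+\varepsilon^3B^{-\ell_n}\right).\tag{26}
$$

For $n=0,1$ this follows directly from (18). Define $\zeta_p$ as the Taylor polynomial of $p/3-\log_\lambda R(\varepsilon)$ through order $K+2$. Since $w_0=1$ and $|u_n|=\varepsilon k_n^{-1/3}w_ne^{\xi_n}$,

$$
S_p(k_n)=\varepsilon^pk_n^{-p/3}E_n[e^{p\xi_n}]\prod_{j=0}^{n-1}R_j.\tag{27}
$$

Taking logarithms and using (26) proves (10). The inertial range can be made arbitrarily long, so (20) forces $\zeta_3=1$. It remains to show that the series begins as in (9), and that $\tau>0$.

## VI. Calculation of the anomaly

### A. Two balance equations

The polynomial $R$ does not depend on the damping. To compute it we may therefore take $N$ so large, and $n$ so close to $N/2$, that all terms $B^{-\ell_n}$ are negligible.

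Put $\bar r=E_n[r_n]$ and $v=E_n[r_n^2]=O(\varepsilon^6)$. Since $K\ge4$, the Proposition shows that these numbers are the same in neighboring shells, up to $O(\varepsilon^7)$. Passing from $E_n$ to a neighboring $E_j$ changes the weight by a factor $1+O(\varepsilon^3)$.

We begin with the oscillator energy $e_n=(Y_n^2+|Z_n|^2)/2$. By (12),

$$
D_ne_n=-h_n-2g_ne_n+w_n^{-3}(aT_{n+1}+bT_n+cT_{n-1}),
$$

where $T_j=\varepsilon w_{j-1}w_jw_{j+1}\,{\rm Im}(Z_{j-1}Z_jZ_{j+1}^*)$. Stationarity of $w_n^{p-1}e_n$ gives

$$
E_n[h_n]=(p-3)E_n[g_ne_n]+E_n\left[w_n^{-3}(aT_{n+1}+bT_n+cT_{n-1})\right]+O(\varepsilon^7).\tag{28}
$$

Stationarity of $w_n^{p-1}$, or of $\ln w_n$ when $p=1$, gives

$$
E_n[g_n]=O(\varepsilon^7).\tag{29}
$$

By (29) we may subtract the constant $5/9$ from $e_n$ in (28). This leaves $\xi_n+\eta_n/3+O(\varepsilon^2)$.

Next, $T_j/w_j^3$ is analytic in the variables, with linear part ${\rm Im}X_j$. By the Proposition $E_j[T_j/w_j^3]=\bar T+O(\varepsilon^5)$, with $\bar T$ independent of $j$. Moreover $\bar T=O(\varepsilon^2)$, because no constant arises in degree one. For $|j-n|\le1$ it follows that

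$$
E_n\Big[\frac{T_j}{w_n^3}\Big]=\frac{\langle w_j^p\rangle}{\langle w_n^p\rangle}E_j\Big[\Big(\frac{w_n}{w_j}\Big)^{p-3}\frac{T_j}{w_j^3}\Big]=\bar T+(p-3)E_n\Big[\ln\frac{w_n}{w_j}\,{\rm Im}X_j\Big]+O(\varepsilon^5).
$$

The number $\bar T$ cancels from (28), because $a+b+c=0$. Therefore

$$
E_n[h_n]=(p-3)\varepsilon^2\Theta+O(\varepsilon^5),\tag{30}
$$

$$
\Theta=E_n\left[(\tilde h_n-3s_{n-1})(\xi_n+\tfrac13\eta_n)-as_n\,{\rm Im}X_{n+1}+cs_{n-1}\,{\rm Im}X_{n-1}\right]=O(\varepsilon^2).
$$

Now expand (13):

$$
g_n=-3r_{n-1}+\tfrac72r_{n-1}^2+r_n^2-\varepsilon(2r_{n-2}+2r_{n-1}+r_n+r_{n+1})+\varepsilon^2h_n+O(\varepsilon^7).
$$

For $j$ near $n$ we have $E_n[r_j]=\bar r+O(\varepsilon^6)$. So (29) and (30) first give $\bar r=O(\varepsilon^6)$. More precisely,

$$
E_n[r_{n-1}]=E_{n-1}[r_{n-1}e^{pr_{n-1}}]/R_{n-1}=\bar r+pv+O(\varepsilon^7).
$$

Equation (29) then yields

$$
\bar r=(\tfrac32-p)v+\tfrac13(p-3)\varepsilon^4\Theta+O(\varepsilon^7).
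$$

Since $R=1+p\bar r+\frac12p^2v+O(\varepsilon^7)$, we arrive at

$$
R=1+p(p-3)\,\varepsilon^4\left(\tfrac13\Theta-\tfrac12E_n[s_n^2]\right)+O(\varepsilon^7).\tag{31}
$$

### B. Second order moments

For a quadratic form $P$ in the variables, (25) gives $E_n[P]=\pi_2\varepsilon^2+O(\varepsilon^3)$. Consider any bounded solution of the linear part of (21) with $|X_j|=\varepsilon$. Along it each $\mathcal L\mathcal M$ is a time derivative and has zero time average. By (23), the time average of $P$ along this solution is $\pi_2\varepsilon^2$.

Take $X_j=\varepsilon\exp(i\Omega\mu^jt)$ and superpose the responses to these harmonics. Write the response of a quantity in shell $j+l$ as ${\rm Im}(\hat f_lX_j)$. The oscillator equations become

$$
z_l\hat\xi_l=-\hat\eta_l+c_l,\qquad z_l\hat\eta_l=2\hat\xi_l-3\hat\eta_l .
$$

For $\hat h_l=2\hat\eta_l-\frac23\hat\xi_l$ and $\hat e_l=\hat\xi_l+\frac13\hat\eta_l$ they give

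$$
\hat h_l=c_l\chi(z_l),\qquad z_l\hat e_l=c_l-\hat h_l .
$$

The equation for $s$ is solved by $\hat s_l=\hat w_{l+1}-\hat w_l$, where

$$
z_l\hat w_l=3(\hat w_{l-1}-\hat w_l)+\hat h_l,\qquad\hat w_l=0\quad(l<-1).\tag{32}
$$

Iterating (32) shows that $\hat w_l\to\mathcal T/3$ and $\hat s_l=O(\mu^{-l})$ as $l\to\infty$. Hence the superposition converges uniformly.

The frequencies $|\Omega|\mu^j$ are distinct, so cross terms average to zero. In particular,

$$
E_n[s_n^2]=\tfrac12\varepsilon^2\sum_l|\hat s_l|^2+O(\varepsilon^3).
$$

Since $z_l$ is imaginary, the first term of $\Theta$ has time average

$$
\tfrac12\varepsilon^2\sum_l{\rm Re}\,(z_l\hat w_l)^*\hat e_l=\tfrac12\varepsilon^2\sum_l{\rm Re}\,\hat w_l^*(\hat h_l-c_l).
$$

The other two terms give $\frac12\varepsilon^2\,{\rm Re}(-a\hat s_{-1}+c\hat s_0)=\frac12\varepsilon^2\sum_lc_l\,{\rm Re}\,\hat w_l$. Thus

$$
\Theta=\tfrac12\varepsilon^2\sum_l{\rm Re}\,\hat w_l^*\hat h_l+O(\varepsilon^3).
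$$

Multiply (32) by $\hat w_l^*$, take real parts and sum over $l$:

$$
\sum_l{\rm Re}\,\hat w_l^*\hat h_l=\tfrac32\Big(\tfrac19|\mathcal T|^2+\sum_l|\hat s_l|^2\Big).
$$

The sums of $|\hat s_l|^2$ cancel in (31), and

$$
R=1+\tfrac1{36}|\mathcal T|^2\varepsilon^6p(p-3)+O(\varepsilon^7).
$$

This is the expansion (9).

### C. The anomaly does not vanish

Up to a nonzero factor, $\mathcal T$ equals $aA_{-1}+bA_0+cA_1$, where

$$
A_{-1}=\frac{\chi(z_{-1})}{(1+z_{-1}/3)(1+z_0/3)},\qquad A_0=\frac{\chi(z_0)}{1+z_0/3},\qquad A_1=\chi(z_1).
$$

These rational functions of $\Omega$ decay as $\Omega^{-3}$, $\Omega^{-2}$ and $\Omega^{-1}$. They are therefore linearly independent, and a nontrivial combination has finitely many zeros.

Next let $0<\mu\Omega\le1$. The angle

$$
-\arg\chi(iy)=\arctan y+\arctan(y/2)+\arctan(y/3)
$$

increases from $0$ to $\pi/2$ on $0\le y\le1$. Hence $-\pi<\arg A_{-1}<\arg A_0<\arg A_1<0$. Both $A_0/A_{-1}$ and $A_1/A_{-1}$ then lie in the open upper half plane, so $\mathcal T\ne0$ whenever $bc>0$.

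For $\lambda=2$ we have $0<\mu\Omega/\omega=1+\mu-\mu^2<0.07$. So $\tau>0$ for the standard couplings and $0<\omega\le14$. This completes the proof of the theorem.

## VII. Universality with respect to hyperviscosity

Leveque and She [17] reported that shell model exponents depend on the order of the viscosity. References [1,18] attributed this dependence to finite size effects, on numerical evidence. For the dressed model the theorem settles the question to all orders of perturbation theory at nonresonant spacings.

Let $d_n=\nu k_n^{2m}$ with $m\ge1$. Condition (11) becomes

$$
k_n\le(\varepsilon^A/\nu)^{1/(2m-2/3+A\varepsilon)} .
$$

As $\nu\to0$, this covers a fraction $1-O(\varepsilon)$ of the shells below the Kolmogorov wavenumber $\nu^{-1/(2m-2/3)}$.

Let $\nu\to0$ and $n\to\infty$ in any way within this range. By (10), all limit points of the apparent exponent $-\ln S_p(k_n)/\ln k_n$ lie within $C\varepsilon^{K+3}$ of the number (9), which does not contain $m$. For $\lambda=2$, two hyperviscosities give exponents that differ by $O(\varepsilon^7)$, whereas the anomaly is of order $\varepsilon^6$. For transcendental $\lambda$ the difference vanishes faster than any power of $\varepsilon$.

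In particular the flatness obeys

$$
\frac{S_4(k_n)}{S_2(k_n)^2}=e^{O(\varepsilon)}\,k_n^{\,8\tau\varepsilon^6+O(\varepsilon^7)} .
$$

When $\tau>0$ it grows without bound along the inertial range, for every sufficiently small fixed $\varepsilon$.

Two further observations of [1] have counterparts here. The exponents do not depend on the statistical object, because $|u_n|/\varepsilon$, $x_n$ and $(\Pi_n/k_n)^{1/3}$ agree pointwise up to factors $1+O(\varepsilon)$. Also, (27) and the Proposition give

$$
S_p(k_{n+1})/S_p(k_n)=\lambda^{-\zeta_p}\left[1+O\left(\varepsilon^{K+1}+\varepsilon B^{-\ell_n}\right)\right].
$$

To this accuracy there are no period-two or period-three oscillations inside the inertial range.

## VIII. Summary

We extended the Sabra model by two real fields, keeping its quadratic form, energy conservation and phase symmetry. For the resulting deterministic system we proved a dissipation anomaly, multiscaling with an explicit log-normal leading term, and independence of the series for the exponents from the viscous mechanism. The anomaly is produced by the Sabra triads, and its coefficient (8) vanishes when they are switched off.

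The result has definite limits. The anomaly is small, and the added fields do not conserve the Sabra helicity. The theorem covers the stationary states reached from the open set (6). It confines the exponents to a window of width $O(\varepsilon^{K+3})$, but it does not show that the window reduces to a point at fixed $\varepsilon$.
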